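\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{Le}{Lemma}[section]
\newtheorem{Th}[Le]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Le]{Definition}
\newtheorem{Conv}[Le]{Convention}
\theoremstyle{remark}
\newtheorem{Rem}[Le]{Remark}
\numberwithin{equation}{section}
\begin{document}

\title{Atiyah--Hitchin metrics in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C25, Secondary 53C26, 53C29}

\begin{abstract}
We determine when a complete Ricci-flat metric with principal orbit
$Sp(n+1)/Sp(n)$, or a cyclic quotient of it, must have an additional circle
symmetry. This is the case on $\mathbb{H}^{n+1}$, on
$\mathbb{HP}^{n+1}\setminus\{\mathrm{pt}\}$, and on the line bundles
$\mathcal{O}(-k)$ over $\mathbb{CP}^{2n+1}$ with $k\neq4$. On
$\mathcal{O}(-4)$ we construct, for every $n\geq2$, a continuum of complete
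Ricci-flat metrics without that symmetry. They are analogues of the
Atiyah--Hitchin metric, are asymptotically locally conical, and have generic
holonomy. The construction works over every positive quaternionic K\"ahler
manifold. An untwisted version gives examples in every dimension $\geq6$.
\end{abstract}

\maketitle

\section{Introduction}

The metric of Atiyah and Hitchin \cite{AH} differs from the other classical
$SU(2)$-invariant gravitational instantons in two respects. The metric on its
orbits has three different eigenvalues, and the circle which collapses at the
singular orbit is not the circle whose length stays bounded at infinity.

In dimension $4n+4$ the natural substitute for $SU(2)$ is the sphere
$S^{4n+3}=Sp(n+1)/Sp(n)$. An invariant metric on it is described by the size of
the base $\mathbb{HP}^n$ and by three lengths $a,b,c$ in the Hopf fibre. A
cohomogeneity-one metric with these orbits is called \emph{biaxial} if two of
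the functions $a,b,c$ coincide, and \emph{triaxial} otherwise. Biaxial metrics
are invariant under $Sp(n+1)U(1)$.

For $n=1$, Cveti\v{c}, Gibbons, L\"u and Pope found two biaxial families
$\mathbb{A}_8$ and $\mathbb{B}_8$ with holonomy Spin(7) \cite{CGLP1}. They also
found, numerically, a triaxial family $\mathbb{C}_8$ \cite{CGLP2}, which they
related to the Atiyah--Hitchin metric in \cite{CGLP3}. Its existence was proven
by Bazaikin \cite{Baz}. For arbitrary $n$, complete biaxial Ricci-flat metrics
were studied by B\"ohm \cite{Boh}, Wink \cite{Win} and Chi \cite{Chi1},
\cite{Chi2}. In particular, Chi extended $\mathbb{A}_8$ and $\mathbb{B}_8$ to
all $n$. The triaxial Einstein equations were investigated numerically, for
positive scalar curvature, by Hiragane, Yasui and Ishihara \cite{HYI}. As far
as we know, it has remained open whether a complete triaxial Ricci-flat metric
exists for any $n\geq2$.

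There are two difficulties. The known triaxial examples solve first-order
equations which come from their special holonomy, whereas we have to work with
the second-order Einstein equations. Moreover, an end of Atiyah--Hitchin type
is unstable as a solution of these equations, so that it cannot be reached from
an open set of initial values. We therefore use a shooting argument. Its
parameter is the first derivative of $b/c$ at the singular orbit, which can be
chosen freely on the bundle $\mathcal{O}(-4)$. The closest earlier construction
is due to Buttsworth \cite{But}, who used the same parameter to find
four-dimensional triaxial steady Ricci solitons.

Our results are the following. Let $B$ be a positive quaternionic K\"ahler
manifold of dimension at least $8$, and let $M$ be the associated bundle over
$B$ whose fibre is the simply connected Atiyah--Hitchin manifold $N$. Then $M$
carries a continuum of pairwise non-homothetic complete triaxial Ricci-flat
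metrics. Their holonomy is the full special orthogonal group, and at infinity
they approach a circle bundle of constant fibre length over a cone. The same
holds for $N\times B$, where $B$ is any closed simply connected Einstein
manifold of positive scalar curvature (Theorem \ref{Main}). For
$B=\mathbb{HP}^n$, the manifold $M$ is $\mathcal{O}(-4)\to\mathbb{CP}^{2n+1}$.
We also prove that this bundle is the only exception: on $\mathbb{H}^{n+1}$,
on $\mathbb{HP}^{n+1}\setminus\{\mathrm{pt}\}$, and on $\mathcal{O}(-k)$ with
$k\neq4$, every complete invariant Ricci-flat metric is biaxial (Theorem
\ref{Rigid}). No assumption on the holonomy or the asymptotics is needed.

Section 2 contains the differential equations, and in Section 3 we solve them
near the singular orbit. Section 4 treats the limit in which the base is
infinitely large. The complete metrics are constructed in Section 5. The last
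section deals with the other singular orbits.

\section{Bundles with Bianchi IX fibres}

\begin{Conv}\label{Base}
$(B,g_B)$ is a closed simply connected manifold of dimension $d$ with
$\mathrm{Ric}=\kappa g_B$, and $\mathcal{P}\to B$ is a principal
$SO(3)$-bundle with a connection. We allow two cases.
\begin{itemize}
\item[(a)] $B$ is quaternionic K\"ahler, $d=4n\geq8$, $\kappa=n+2$, and
$\mathcal{P}$ is the bundle of quaternionic triples $(J_1,J_2,J_3)$. We put
$\varepsilon=1$.
\item[(b)] $d\geq2$, $\kappa=6$, and $\mathcal{P}=B\times SO(3)$ with the
trivial connection. We put $\varepsilon=0$.
\end{itemize}
The value of $\kappa$ is only a normalization. The indices $(i,j,k)$ are a
cyclic permutation of $(1,2,3)$. We fix a basis of $\mathfrak{so}(3)$ with
$[e_i,e_j]=e_k$ and denote the components of the connection form by $\sigma_i$.
The letter $C$ stands for positive constants.
\end{Conv}

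We consider metrics
\begin{equation}\label{Ansatz}
g=dt^2+a(t)^2\sigma_1^2+b(t)^2\sigma_2^2+c(t)^2\sigma_3^2+f(t)^2g_B
\end{equation}
and write $(a_1,a_2,a_3)=(a,b,c)$, $V=abc$ and $w=Vf^d$. The principal
curvatures of the level sets of $t$ are $L_i=a_i'/a_i$ and $L_4=f'/f$. We put
\[
H=L_1+L_2+L_3+dL_4=w'/w,\qquad |L|^2=L_1^2+L_2^2+L_3^2+dL_4^2.
\]
Each level set is a Riemannian submersion over $B$ with totally geodesic
fibres. The connection is Yang--Mills, and the components of its curvature
are, up to sign, $\varepsilon$ times the K\"ahler forms of the $J_i$. By
O'Neill's formulas (see Besse \cite[Chapters 9 and 14]{Bes}), the Ricci tensor
of the level set is diagonal with eigenvalues
\begin{equation}\label{Ricci}
r_i=\frac{a_i^4-(a_j^2-a_k^2)^2}{2V^2}+\frac{\varepsilon d\,a_i^2}{4f^4},
\qquad
r_4=\frac{\kappa}{f^2}-\varepsilon\,\frac{a^2+b^2+c^2}{2f^4}.
\end{equation}
The shape operator is divergence-free and has constant trace, so the mixed
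Ricci curvatures of $g$ vanish. Hence $g$ is Ricci-flat if and only if
\begin{equation}\label{Evol}
(wL_i)'=wr_i\quad(i=1,\ldots,4),\qquad H'=-|L|^2.
\end{equation}
Given the first four equations, the last one is equivalent to
\begin{equation}\label{Constraint}
H^2-|L|^2=r_1+r_2+r_3+dr_4.
\end{equation}
We will often use the identities
\begin{equation}\label{SumDiff}
\begin{aligned}
r_i-r_j&=(a_i^2-a_j^2)\Big(\frac{a_i^2+a_j^2-a_k^2}{V^2}
 +\frac{\varepsilon d}{4f^4}\Big),\\
r_i+r_j&=\frac{a_i^2+a_j^2-a_k^2}{a_i^2a_j^2}
 +\frac{\varepsilon d\,(a_i^2+a_j^2)}{4f^4}.
\end{aligned}
\end{equation}

\begin{Le}\label{Extend}
A solution of (\ref{Evol}) on a bounded interval $(0,T)$ with $H\geq0$ extends
beyond $T$.
\end{Le}

\begin{proof}
Since $H'=-|L|^2$, the function $|L|^2$ is integrable near $T$. Thus the
logarithms of $a,b,c,f$ are bounded near $T$. The $r_i$ are then bounded, and
so are the $L_i$ by (\ref{Evol}).
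\end{proof}

\section{The twistor space as singular orbit}

Let $N=SO(3)\times_{SO(2)}\mathbb{R}^2$, where $SO(2)=\exp(\mathbb{R}e_1)$ acts
on $\mathbb{R}^2$ with weight two. This is the bundle $\mathcal{O}(-4)$ over
$S^2$. We define
\[
M=\mathcal{P}\times_{SO(3)}N.
\]
It is a plane bundle over $Z=\mathcal{P}/SO(2)$, which is the twistor space of
$B$ in case (a) and $S^2\times B$ in case (b). In particular, $M$ is simply
connected. The complement of $Z$ is $(0,\infty)\times\mathcal{P}/\mathbb{Z}_2$,
where $\mathbb{Z}_2$ is generated by $\exp(\pi e_1)$. We call $Z$ the singular
orbit even if $B$ is not homogeneous.

The metric (\ref{Ansatz}) is smooth on $M$ if its restriction to the fibre $N$
and the function $f$ are smooth on $N$. By Verdiani and Ziller \cite{VZ} (see
also \cite[Section 2.3]{But}), this holds if
\begin{equation}\label{Smooth}
a(-t)=-a(t),\quad a'(0)=2,\quad b(-t)=c(t),\quad f(-t)=f(t),
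\end{equation}
and $b(0),f(0)>0$. We build these conditions into the ansatz
\begin{equation}\label{Series}
\begin{aligned}
a&=2t\exp(t^2z_1),& bc&=\mu^{-2}\exp(t^2z_2),\\
f&=(\delta\mu)^{-1}\exp(t^2z_3),& b/c&=\exp(2ht+t^3z_4),
\end{aligned}
\end{equation}
where the $z_i$ are power series in $t^2$. The parameters are $\mu=1/b(0)$,
$\delta=b(0)/f(0)$ and $h=L_2(0)$. When the $r_i$ are written in terms of $a$,
$\mu b$, $\mu c$ and $\delta\mu f$, they are polynomial in $\mu$ and $\delta$.
The equations $L_i'+HL_i=r_i$ therefore make sense for $\mu=0$ and for
$\delta=0$, too. In these cases we drop the constant factor from $w$.

\begin{Le}\label{Local}
For all $\mu,\delta\geq0$ and $h\in\mathbb{R}$, the system (\ref{Evol}) has a
unique solution of the form (\ref{Series}) near $t=0$. The $z_i$ depend
analytically on $(t^2,\mu,\delta,h)$.
\end{Le}

\begin{proof}
Let $\theta=t\frac{d}{dt}$ and $\Sigma=(\theta+2)(z_1+z_2+dz_3)$, so that
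$H=1/t+t\Sigma$. The equations for $L_2+L_3$, $L_4$, $L_1$ and $L_2-L_3$ say
that each of the expressions
\begin{gather*}
(\theta+2)^2z_2,\qquad(\theta+2)^2z_3,\qquad(\theta+2)^2z_1+\Sigma,\\
(\theta+2)(\theta+4)z_4+2h\Sigma+4hz_1
\end{gather*}
equals a polynomial in the parameters plus $t^2$ times an analytic function of
$(t^2,z,\theta z,\mu,\delta,h)$. This system is triangular. For
$u=(z,\theta z)$ it has the form $\theta u=\mathcal{A}u+u_0+t^2\mathcal{G}(t^2,u)$,
and the eigenvalues of $\mathcal{A}$ are $-2$, $-3$ and $-4$. Its holomorphic
solutions are the fixed points of
\[
u\mapsto\int_0^1s^{-\mathcal{A}-1}
\big(u_0+s^2t^2\mathcal{G}(s^2t^2,u(st))\big)\,ds.
\]
On a small disc this map is a contraction, locally uniformly in the
parameters, and it preserves even functions. We have thus solved the first four
equations of (\ref{Evol}). By the contracted Bianchi identity,
$w^2(H'+|L|^2)$ is then constant. It tends to zero as $t\to0$, which proves the
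last equation.
\end{proof}

\begin{Rem}
This is the method of Eschenburg and Wang \cite{EW}. For the base
$\mathbb{CP}^2$, where $\mathcal{P}$ is an Aloff--Wallach space, the conditions
(\ref{Smooth}) and the free parameter of first order appear in Reidegeld
\cite[Section 5.3]{Rei}.
\end{Rem}

From now on let $h\geq0$. If $h=0$, then $b\equiv c$ by uniqueness. For small
$t>0$ we have
\begin{equation}\label{Star}
a/b<1,\qquad L_1>L_2.
\end{equation}
Let $(0,T)$ be the largest interval on which the solution exists and satisfies
(\ref{Star}).

\begin{Le}\label{Signs}
On $(0,T)$ we have $L_2>0$ and $L_2+L_3>0$. If $h>0$, we also have $b>c$ and
$L_2>L_3$.
\end{Le}

\begin{proof}
If $h>0$, the last two inequalities hold near $t=0$. They persist because
$r_2-r_3$ has the sign of $b-c$ as long as $a<b$. Since $a<b$ and $c\leq b$,
both $r_2$ and $r_2+r_3$ are positive. The functions $wL_2$ and $w(L_2+L_3)$
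vanish at $t=0$ and are therefore positive.
\end{proof}

Here we have assumed that $\mu>0$. The only solution with $\mu=0$ which we need
will be computed explicitly.

\begin{Def}
Suppose that the solution extends beyond $T$. It is \emph{of type I} if
$a(T)=b(T)$, and \emph{of type II} if $L_1(T)=L_2(T)$. A solution which
satisfies (\ref{Star}) on its whole interval of existence is \emph{of type III}.
\end{Def}

Types I and II exclude each other, since $a(T)=b(T)$ and $L_1(T)=L_2(T)$
together imply $a\equiv b$. For type I, the function $a/b$ therefore crosses $1$
transversally. For type II, (\ref{SumDiff}) shows that $L_1-L_2$ crosses zero
transversally. By Lemma \ref{Local}, \emph{the types I and II are open
conditions on $(\mu,\delta,h)$}.

\section{The four-dimensional limit}

In this section $\delta=0$. Then $L_4=0$ and $w=V$, all terms containing $f$
disappear, and (\ref{Evol}) describes Ricci-flat metrics on $N$. By Lemmas
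\ref{Extend} and \ref{Signs}, a solution of type III has $T=\infty$. Unless
stated otherwise, we normalize $\mu=1$. We put
\[
P_i=\frac{a_j^2+a_k^2-a_i^2}{2a_ja_k},\qquad
\lambda_i=\frac{a_i}{a_ja_k},\qquad A_i=P_i-a_i'.
\]
Differentiation and the equations (\ref{Evol}), (\ref{Constraint}) give
\begin{equation}\label{Second}
P_i'=\lambda_i(P_ka_j'+P_ja_k'-a_i'),\qquad
a_i''=\lambda_i(a_j'a_k'+P_jP_k-P_i),
\end{equation}
and hence
\begin{equation}\label{Conn}
A_i'=\lambda_i(A_i-A_jA_k).
\end{equation}
The $A_i$ are the coefficients of the connection on one half of $\Lambda^2$.
Their evolution equation is well known, and it was recently applied to closed
Einstein manifolds by Broder \cite{Bro}. From (\ref{Series}) we obtain
\begin{equation}\label{AZero}
A(0)=(-1,-2h,2h).
\end{equation}
The Atiyah--Hitchin metric satisfies $A\equiv(-1,-1,1)$ and is thus the
solution with $h=\frac12$. As $t\to\infty$, it has the following behaviour (see
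\cite{AH} and Gibbons, Manton \cite{GM}):
\begin{equation}\label{AHEnd}
a'\to1,\qquad b'\to1,\qquad c\to\mathrm{const}>0,\qquad tc'\to0.
\end{equation}

\begin{Le}\label{Ends}
The solution with $h=0$ is of type I. There is an $h_1>0$ such that the
solution with $h=h_1$ is of type II.
\end{Le}

\begin{proof}
Let $h=0$. Then (\ref{Second}) gives $(b'/a)'=-a/(4b^3)$, and $b'/a=\frac14$ at
$t=0$. Thus $b'/a\leq\frac14$ and $(b'/a)^2=\frac1{4b^2}-\frac3{16}$, so that
$b^2\leq\frac43$. On $(0,T)$ we have $0<L_2<\frac14$, and (\ref{Constraint})
reads
\[
2L_1L_2+L_2^2=\frac{4b^2-a^2}{4b^4}>\frac9{16}.
\]
It follows that $L_1>1$ and $L_1-L_2>\frac34$. Hence $a/b$ reaches $1$ in
finite time.

Next, we consider the solution with $\mu=0$ and $h=1$, for which $a/b=0$. Let
$v=\log(b/c)$. We have $L_2=-L_3=v'/2$, $r_2+r_3=0$ and
$r_1=-2\sinh^2v/a^2$. Equation (\ref{Constraint}) becomes $av'=2\sinh v$.
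Therefore $a''=ar_1=-(\cosh v)'$, and
\[
a'=3-\cosh v,\qquad L_1-L_2=(3-e^v)/a.
\]
As long as $e^v\leq3$, we have $H=a'/a>0$ and $v'\geq v/t$. Thus $e^v$ reaches
$3$, and $L_1-L_2$ crosses zero transversally. By openness, the solution with
$h=1$ and a small $\mu>0$ is of type II. After rescaling, it has parameters
$\mu=1$ and $h_1>0$.
\end{proof}

\begin{Le}\label{Unique}
If the solution is of type III, then $h=\frac12$.
\end{Le}

\begin{proof}
By Lemma \ref{Ends}, $h>0$. Let $ds=dt/V$, and denote $d/ds$ by a dot. With
$x_i=a_i^2$ and $p_i=\dot x_i/x_i$, our equations become
\begin{gather}
\dot p_i=x_i^2-(x_j-x_k)^2,\label{P1}\\
p_1p_2+p_2p_3+p_3p_1=2x_3(x_1+x_2)-x_3^2-(x_2-x_1)^2.\label{P2}
\end{gather}
We have $p_1>p_2>|p_3|$. We work on $t\geq1$, where $x_1\geq\nu x_2$ and
$x_3\leq(1-\nu)x_2$ for some $\nu\in(0,\frac12)$. There,
\begin{align}
\dot p_2-\dot p_1&=2(x_2-x_1)(x_1+x_2-x_3)\geq2\nu x_2(x_2-x_1),\label{I1}\\
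\dot p_2+\dot p_3&=2x_1(x_2+x_3-x_1)\geq2\nu x_2x_3,\label{I2}\\
\dot p_2-\dot p_3&=2(x_2-x_3)(x_2+x_3-x_1)\geq\nu(\dot p_2+\dot p_3).\label{I3}
\end{align}
By (\ref{I1}), $p_1-p_2$ is bounded and
\begin{equation}\label{Int}
\int x_2(x_2-x_1)\,ds<\infty.
\end{equation}
By (\ref{I2}), the function $v=\log(x_2x_3)$ satisfies $\dot v>0$ and
$\ddot v\geq2\nu e^v$. Hence $\dot v^2\geq4\nu(e^v-e^{v(s_0)})$ for $s\geq s_0$.
Integrating this inequality, we see that $s$ has a finite supremum $s_\infty$
and that $e^v\leq C(s_\infty-s)^{-2}$. By (\ref{I3}), $\log(x_2/x_3)-\nu v$ is
convex on a bounded interval and thus bounded below. Consequently
\[
\dot p_3\leq x_3^2\leq Ce^{(1-\nu)v}\leq C(s_\infty-s)^{2\nu-2}.
\]
Two integrations show that $x_3$ is bounded above. By (\ref{P1}) and
(\ref{Int}), $\dot p_3$ is then integrable. Therefore $p_3$ is bounded and $c$
has a positive limit.

Since $\int V\,ds=\int dt=\infty$, we have $\int b^3ds=\infty$ and
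$b\to\infty$. Comparing with (\ref{Int}), we find a sequence of times tending
to infinity along which $(b^2-a^2)/b\to0$. Along this sequence $a/b\to1$ and
$(P_1,P_2,P_3)\to(0,0,1)$. Equation (\ref{P2}) becomes
\[
p_2^2+O(p_2)+O(1)=4b^2c^2(1+o(1)),
\]
so that $p_2/(2bc)\to1$. Since $a_i'=p_i/(2a_ja_k)$, we get
$(a',b',c')\to(1,1,0)$ and $A\to(-1,-1,1)$.

The Chern--Simons function $W=\frac12\sum A_i^2-A_1A_2A_3$ thus tends to
$\frac12$ along the sequence. By (\ref{AZero}), $W(0)=\frac12$ for every $h$.
By (\ref{Conn}), $W'=\sum\lambda_i(A_i-A_jA_k)^2\geq0$. Hence $W$ and $A$ are
constant, and $h=\frac12$.
\end{proof}

\section{Complete triaxial metrics}

We keep $\mu=1$. By Lemma \ref{Ends} and openness, for small $\delta>0$ the
solution with $h=0$ is of type I and the solution with $h=h_1$ is of type II.
Since $[0,h_1]$ is connected, there is an $h(\delta)\in(0,h_1)$ whose solution
is of type III. We denote this solution by $g_\delta$. Any accumulation point
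of $h(\delta)$ for $\delta\to0$ is of type III, again by openness. Lemma
\ref{Unique} shows that
\begin{equation}\label{Limit}
h(\delta)\to\tfrac12\qquad\text{as }\delta\to0.
\end{equation}

\subsection{Completeness}

We have to prevent the fibre from growing so fast that the base collapses. Let
$\rho=\sqrt{ab}$, $\ell=\rho'/\rho$ and $d\tau=dt/\rho$. We introduce
\begin{gather*}
y=\frac{\rho^2}{f^2},\qquad X=\rho(\ell-L_4),\qquad Y=\rho L_4,\qquad
\Gamma=\frac Yy=\frac{ff'}{\rho},\\
\xi=\rho L_3,\qquad\chi=\frac{a^2+b^2}{2ab},\qquad\zeta=\frac{c^2}{2ab},
\end{gather*}
and $K=\rho(H-\ell)=X+(d+1)Y+\xi$. By (\ref{Evol}),
\begin{equation}\label{Tau}
(\rho L_i)_\tau=-K\rho L_i+\rho^2r_i,\qquad\big(\log(w/\rho)\big)_\tau=K.
\end{equation}
Together with (\ref{Ricci}) and (\ref{SumDiff}), this yields
\begin{equation}\label{Reduced}
\begin{aligned}
y_\tau&=2Xy,\\
X_\tau&=-KX+\varphi(y)+(\chi-1)\big(1+\varepsilon(\tfrac d4+1)y^2\big)
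 -\zeta(1-\varepsilon y^2),\\
\Gamma_\tau&=\kappa-\varepsilon y(\chi+\zeta)-(K+2X)\Gamma,
\end{aligned}
\end{equation}
where $\varphi(y)=(1-y)(1-(n+1)y)$ in case (a) and $\varphi(y)=1-6y$ in case
(b). On $[0,\frac34]$ we have $\varphi(y)\leq(1-y)(1-3y)$. The only zero of
$\varphi$ in this interval is $y_*=\frac1{n+1}$ in case (a) and $y_*=\frac16$
in case (b). We put
\[
\eta=\frac1{5(d+4)},\qquad\Gamma_0=\frac9{4(d+1)},\qquad J=L_1-L_2-L_3.
\]

\begin{Le}\label{Trap}
There are $t_0,\delta_0>0$ such that for $0<\delta<\delta_0$ the solution
$g_\delta$ exists for all $t>0$, has $L_4>0$, and satisfies
\begin{equation}\label{Region}
\Gamma>\Gamma_0,\qquad X+\tfrac32y<\tfrac98,\qquad y<\tfrac34
\qquad\text{for }t\geq t_0.
\end{equation}
\end{Le}

\begin{proof}
For fixed $t$ and $\delta\to0$, the functions $a,b,c$ converge to those of the
Atiyah--Hitchin metric by (\ref{Limit}). Moreover $y\to0$ and $X\to\rho'$.
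Since $wL_4=\int_0^twr_4$, we also have
$\Gamma\to\kappa(\rho V)^{-1}\int_0^tV$. By (\ref{AHEnd}), the limits of
$\chi$, $\rho J$, $X$ and $\Gamma$ tend to $1$, $0$, $1$ and
$\kappa/3>\Gamma_0$ as $t\to\infty$. We can therefore choose first $t_0$ and
then $\delta_0$ such that (\ref{Region}), $\chi<1+\eta$ and $\rho J<\eta$ hold
at $t_0$. We may also assume that $r_4>0$, and hence $L_4>0$, on $(0,t_0]$.

Since $g_\delta$ is of type III, $a/b$ increases and stays below $1$. Thus
$\chi<1+\eta$ for $t\geq t_0$. As $\eta\leq\frac1{30}$ and $c<b$, this implies
$b^2\leq3a^2$ and $\chi+\zeta\leq2$. Therefore
\[
r_2-r_1+r_3\geq\frac{b^2-a^2}{V^2}\Big(a^2-\frac{b^2-a^2}2\Big)\geq0,
\]
and $wJ$ is non-increasing. As long as $L_4>0$, we have $K>0$ by Lemma
\ref{Signs}, so that $w/\rho$ increases. It follows that $\rho J<\eta$ and
$\xi\geq-\rho J>-\eta$.

Suppose that (\ref{Region}) fails for a first time. If $y=\frac34$ at that
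time, then $X\geq0$ and the second inequality fails as well. Thus there are two
cases.

If $\Gamma=\Gamma_0$, we use $\xi<\rho\ell=X+Y$ to obtain
\[
K+2X\leq4X+(d+2)y\Gamma_0\leq\tfrac92+\tfrac94=\tfrac{27}4.
\]
In case (a), $\Gamma_0\leq\frac14$ and
$\Gamma_\tau\geq4-\frac32-\frac{27}{16}>0$. In case (b),
$\Gamma_0\leq\frac34$ and $\Gamma_\tau\geq6-\frac{81}{16}>0$. Both are
impossible at a first time of failure.

If $X=\frac98-\frac32y\geq0$, we use $(d+1)Y\geq\frac94y$ to obtain
\begin{align*}
(X+\tfrac32y)_\tau
&\leq-(\tfrac98-\tfrac32y)(\tfrac98-\tfrac94y)+(1-y)(1-3y)+(d+4)\eta\\
&=-\big(\tfrac{17}{64}-\tfrac7{32}y+\tfrac38y^2\big)+\tfrac15.
\end{align*}
The minimum of the quadratic in brackets is $\frac{359}{1536}>\frac15$. Hence
the derivative is negative, which is impossible, too.

We conclude that (\ref{Region}) holds as long as the solution exists. In
particular $L_4>0$ and $H>0$, and Lemma \ref{Extend} finishes the proof.
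\end{proof}

\subsection{The geometry at infinity}

\begin{Le}\label{Asymp}
Let $0<\delta<\delta_0$ and $\Lambda=\sqrt{(\kappa-\varepsilon y_*)/(d+1)}$.
As $t\to\infty$,
\[
\frac at\to\Lambda\sqrt{y_*},\qquad\frac bt\to\Lambda\sqrt{y_*},\qquad
\frac ft\to\Lambda,\qquad c\to c_\infty\in(0,\infty).
\]
\end{Le}

\begin{proof}
Since $L_1+L_2+L_3>0$, we have
\begin{equation}\label{Linear}
ff''\leq\kappa-(d-1)f'^2\qquad\text{wherever }f'\geq0.
\end{equation}
Hence $f'$ is bounded. As $\rho<f$, it follows that $\tau\to\infty$. The
functions $Y=\sqrt y\,f'$, $X>-Y$, $\xi$ and $K$ are bounded. From
$ff'\geq\Gamma_0\rho(t_0)$ we get $f\to\infty$. Since
$\rho c=\sqrt{a/b}\;bc$ increases, $w/\rho\to\infty$.

Let $S=\rho(L_1-L_2)$ and $D=\rho(L_2-L_3)$. Both are positive. Since
$w(L_1-L_2)$ and $wJ$ are non-increasing,
\begin{equation}\label{Small}
S\leq C\rho/w,\qquad\xi\geq-C\rho/w.
\end{equation}
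By (\ref{SumDiff}), $\rho^2(r_2-r_3)\geq1-c^2/b^2$, and the right-hand side is
positive and increasing. Hence $\liminf D>0$ by (\ref{Tau}). Since
$K\geq D+2\xi$, also $\liminf K>0$. Thus $c/b$, $\rho/w$ and $S$ decay
exponentially in $\tau$. The inequality $\rho^2r_3\leq Cc^2/b^2$, together with
(\ref{Tau}) and (\ref{Small}), shows that $\xi=(\log c)_\tau$ decays
exponentially as well. Therefore $c$ has a positive limit. Furthermore,
\[
S_\tau\leq-\rho^2(r_2-r_1)\leq-\frac ab\Big(1-\frac{a^2}{b^2}\Big).
\]
Since $S>0$, the increasing function $a/b$ tends to $1$. It does so
exponentially, because $\log(b/a)=\int_\tau^\infty S$.

The second equation of (\ref{Reduced}) now becomes
\begin{equation}\label{XEq}
X_\tau=-X^2-(d+1)XY+\varphi(y)+O(e^{-\nu\tau})
\end{equation}
for some $\nu>0$. We use an energy similar to that of Wink \cite{Win}. The
bounded function $\mathcal{E}=yX^2-\int_0^y\varphi$ satisfies
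\[
\mathcal{E}_\tau=-2(d+1)yYX^2+O(e^{-\nu\tau}).
\]
Since $Y\geq\Gamma_0y$, the function $y_\tau=2yX$ is square integrable. It is
also Lipschitz and thus tends to zero. By (\ref{XEq}),
$y_{\tau\tau}=2y\varphi(y)+o(1)$. Integration over $[\tau,\tau+1]$ gives
$y\varphi(y)\to0$, so that $y\to0$ or $y\to y_*$. In the first case $Y\to0$,
$\liminf X\geq0$ and $X_\tau=1-X^2+o(1)$. Then $X\to1$ and $y$ eventually
increases, a contradiction. Hence $y\to y_*$ and $X\to0$. Finally,
\begin{align*}
(f')_\tau&=\sqrt y\,\big(f^2r_4-(d+1)f'^2\big)-(2X+\xi)f'\\
&=(d+1)\sqrt{y_*}\,(\Lambda^2-f'^2)+o(1).
\end{align*}
Since $f'>0$, this implies $f'\to\Lambda$.
\end{proof}

Let $Z'=\mathcal{P}/\exp(\mathbb{R}e_3)$, which is a second copy of $Z$. It
carries the Einstein metric
\[
g'=\Lambda^2\big(y_*(\sigma_1^2+\sigma_2^2)+g_B\big).
\]
In case (a), this is the non-K\"ahler Einstein metric in the canonical
variation of the twistor space. In case (b), it is the product Einstein metric
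on $S^2\times B$. Lemma \ref{Asymp} says that the ratio of $g_\delta$ and
\begin{equation}\label{Model}
dt^2+t^2g'+c_\infty^2\sigma_3^2
\end{equation}
tends to one. The group $\mathbb{Z}_2$ acts freely on $Z'$ and reverses
$\sigma_3$. As for the Atiyah--Hitchin metric, the end is therefore a
non-orientable circle bundle over the cone on $Z'/\mathbb{Z}_2$.

\subsection{Homothety classes and holonomy}

The singular orbit is minimal, since $L_2+L_3+dL_4=0$ at $t=0$. For $t>0$ the
largest principal curvature is $L_1$ or $L_4$, and both $H-L_1$ and $H-L_4$ are
positive. Thus $t$ cannot have a positive maximum on a closed minimal
submanifold of codimension two, and $Z$ is the only such submanifold. A
homothety between two of our metrics therefore preserves $Z$. Up to a constant
factor, the scale-invariant quantity $\mathrm{scal}\cdot\mathrm{vol}^{2/(d+2)}$
of $Z$ equals
\[
\big(2\delta^{-2}+d\kappa-\tfrac12\varepsilon d\,\delta^2\big)\,\delta^{4/(d+2)}.
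\]
This is strictly decreasing for small $\delta$. After decreasing $\delta_0$,
the $g_\delta$ are pairwise non-homothetic.

Next, we determine the holonomy of the Ricci-flat cone $\mathcal{C}$ over
$(Z',g')$. It is not flat, since $Z'$ is simply connected and not a sphere. By
Gallot \cite{Gal}, it is irreducible. In case (a) its dimension is odd and at
least $11$, so its holonomy is $SO(d+3)$ by Berger's list. In case (b) any
smaller holonomy group would give a Killing spinor on $S^2\times B$ (see B\"ar
\cite{Bar}). This is impossible, since a manifold with a non-parallel Killing
spinor is locally irreducible (see Baum et al.\ \cite{BFGK}).

We rescale the region $R/2<t<2R$ of $M$ by $R^{-2}$ and unwrap the circle over
a small ball in $Z'$. By Lemma \ref{Asymp}, the resulting metrics converge in
$C^0$ to an open subset of $\mathcal{C}\times\mathbb{R}$ as $R\to\infty$. They
are Ricci-flat, so the convergence is locally smooth modulo diffeomorphisms by
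Anderson \cite{And}. The curvature endomorphisms of the limit and their
covariant derivatives thus lie in a conjugate of the holonomy algebra of $M$.
Since the limit is analytic, this algebra contains $\mathfrak{so}(d+3)$, which
is maximal in $\mathfrak{so}(d+4)$. If it were equal to $\mathfrak{so}(d+3)$,
then $M$ would split off a line. Translating $Z$ along that line would give
further closed minimal submanifolds of codimension two, which we have excluded.
We have proven the following theorem.

\begin{Th}\label{Main}
Let $B$ be as in Convention \ref{Base} and let $M=\mathcal{P}\times_{SO(3)}N$.
There is a $\delta_0>0$ such that for every $\delta\in(0,\delta_0)$ the
manifold $M$ carries a complete Ricci-flat metric $g_\delta$ of the form
(\ref{Ansatz}) with the following properties.
\begin{enumerate}
\item $g_\delta$ is triaxial. Its restriction to the singular orbit is
$\sigma_2^2+\sigma_3^2+\delta^{-2}g_B$.
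\item $g_\delta$ is asymptotic to (\ref{Model}) in the sense of Lemma
\ref{Asymp}.
\item The holonomy of $g_\delta$ is $SO(d+4)$.
\item The $g_\delta$ are pairwise non-homothetic. As $\delta\to0$, their
restrictions to a fibre $N$ converge on compact sets to the Atiyah--Hitchin
metric.
\end{enumerate}
In particular, for every $n\geq2$ the bundle
$\mathcal{O}(-4)\to\mathbb{CP}^{2n+1}$ carries complete $Sp(n+1)$-invariant
Ricci-flat metrics which are not biaxial.
\end{Th}

\begin{Rem}
\begin{enumerate}
\item Case (a) extends the family $\mathbb{C}_8$ of \cite{CGLP2}, \cite{Baz} to
all dimensions $4n+4$. Case (b) with $B=S^d$ gives examples in every dimension
$\geq6$.
\item We do not determine the largest possible $\delta_0$, and we do not claim
that $h(\delta)$ is unique.
\end{enumerate}
\end{Rem}

\section{The other singular orbits}

In this section $B=\mathbb{HP}^n$, $d=4n$, $\kappa=n+2$ and $\varepsilon=1$. We
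also allow $n=1$. Let $g$ be a complete $Sp(n+1)$-invariant Ricci-flat metric
on $\mathbb{H}^{n+1}$, on $\mathbb{HP}^{n+1}\setminus\{\mathrm{pt}\}$, or on
$\mathcal{O}(-k)\to\mathbb{CP}^{2n+1}$ with $k\geq1$. The singular orbit is at
$t=0$.

We may assume that $g$ has the form (\ref{Ansatz}), by the argument of
Dammerman \cite{Dam}. Indeed, an invariant metric on the principal orbit
consists of $f$ and an inner product $g_t$ on $\mathfrak{sp}(1)$. The equations
$\mathrm{Ric}(\partial_t,e_i)=0$ say that $g_t$ and $g_t'$ commute. We
diagonalize both at one time by an element of $SO(3)$. By uniqueness for
ordinary differential equations, the solution stays diagonal.

Let $m=4n+3$. Since $H'=-|L|^2\leq-H^2/m$ on $(0,\infty)$, we have
$0\leq H\leq m/t$ and $\int_t^\infty|L|^2\leq m/t$. This has the following
consequence:
\begin{equation}\label{Growth}
\text{if $L_2>0$ for large $t$, then $t^2r_2$ does not tend to $\infty$.}
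\end{equation}
Otherwise $(t^mL_2)'\geq t^mr_2$ would imply $tL_2\to\infty$, contradicting the
integral bound.

\begin{Le}\label{Escape}
There is no time at which $b>\max(a,c)$ and $L_2>\max(0,L_1,L_3)$. The same
holds after any permutation of $a,b,c$.
\end{Le}

\begin{proof}
By (\ref{Ricci}) and (\ref{SumDiff}), such inequalities would persist, and
$a/b$ and $c/b$ would decrease. For a small $\nu>0$ and $i=1,3$ we would then
have
\[
r_2\geq\nu\frac{b^2}{a^2c^2}+\frac{nb^2}{f^4},\qquad r_2-r_i\geq\nu r_2,\qquad
L_2-L_i\geq\nu L_2.
\]
The last inequality holds initially by the choice of $\nu$ and is preserved by
(\ref{Evol}). If $b$ were bounded, $r_2\geq\nu/b^2$ would contradict
(\ref{Growth}). Hence $b\to\infty$, and $a/b$ and $c/b$ tend to zero.

We claim that the increasing function $wL_2$ tends to infinity. If it were
bounded, $b\to\infty$ would give $\int dt/w=\infty$. Since $w$ and $b$ are
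non-decreasing, $w^2r_2\geq\nu b^4f^{2d}+nw^2b^2f^{-4}$ has a positive lower
bound. Thus $\int wr_2\,dt=\infty$, a contradiction.

By (\ref{SumDiff}), $r_1+r_3\leq\frac12r_2$ for large $t$. Hence
$w(L_2-L_1-L_3)\to\infty$, and $b/(ac)$ eventually increases. Then $r_2$ has a
positive lower bound, which contradicts (\ref{Growth}).
\end{proof}

Suppose that $a_i/a_j\to1$ as $t\to0$ and that $a_i^2+a_j^2>a_k^2$ for small
$t$. By (\ref{SumDiff}), the function $v=\log(a_i/a_j)$ then satisfies
$(wv')'=qv$ with $q>0$ near $t=0$. Since $wv'\to0$, it follows that $v^2$ is
non-decreasing there. Thus either $a_i\equiv a_j$, or $a_i-a_j$ and $L_i-L_j$
are non-zero and have the same sign for small $t$.

If the singular orbit is a point or $\mathbb{HP}^n$, all three $a_i$ are
$t/2+o(t)$, and the above observation applies to every pair. If $g$ were
triaxial, the largest of $a,b,c$ would contradict Lemma \ref{Escape}.

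On $\mathcal{O}(-k)$ we may assume that $a(0)=0$. Then $a'(0)=k/2$ and
$b(0)=c(0)$. The principal isotropy group rotates $\mathrm{span}(e_2,e_3)$ by
the angle $4\pi/k$, so that $b\equiv c$ unless $k\in\{1,2,4\}$.

\begin{Le}
If $k\in\{1,2\}$, then $b\equiv c$.
\end{Le}

\begin{proof}
Otherwise we may assume that $b>c$ and $L_2>L_3$ for small $t$. The proof of
Lemma \ref{Signs} and the division into three types then apply. Shortly after
$T$, a solution of type I or II would contradict Lemma \ref{Escape}, with $a$
or $b$ as the largest function. Hence (\ref{Star}) and the inequalities of
Lemma \ref{Signs} hold for all $t>0$. By (\ref{Linear}), $f\leq C(1+t)$.

We first show that $b^2\leq(n+2)f^2$. Where this fails, we have
$r_4\leq b^2/(2f^4)\leq\frac12r_2$. If it fails somewhere, there is a time at
which it fails and $L_2>L_4$. If it fails at $t=0$, this follows from
(\ref{Evol}), and otherwise from the mean value theorem. From that time on,
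$L_2-L_4\geq\nu L_2$ for some $\nu\in(0,\frac12)$. Either $b$ is bounded and
$r_2\geq nb^2/f^4$ has a positive lower bound, or $b/f\to\infty$ and
$f^2r_2\to\infty$. Both alternatives contradict (\ref{Growth}).

Now let a dot denote $w\frac d{dt}$, and put $x_i=f^da_i^2$ and
$p_i=\dot x_i/x_i$. Then
\[
\dot p_i=x_i^2-(x_j-x_k)^2+F_i,\qquad
F_i=\frac{2nw^2}{f^4}\big(2(n+2)f^2-a_j^2-a_k^2\big).
\]
We have just seen that $F_2>0$, and $a<b$ gives $F_2>F_1$. The functions
\[
U=2(x_2-x_1)-(p_1-p_2),\qquad E=p_2+x_2-x_1-x_3
\]
satisfy
\begin{align*}
\dot U&=2x_1U+2(x_2-x_1)E+F_2-F_1,\\
\dot E&=(x_2-x_1-x_3)E+x_1U+x_3(p_2-p_3+2x_2-2x_3)+F_2.
\end{align*}
The off-diagonal coefficients and the inhomogeneous terms of this system are
positive. At $t=0$ we have $E=0$ and $U=(2-k)x_2(0)\geq0$.

Near $t=0$ we have $x_1/w=O(t)$, $(x_2-x_1-x_3)/w=O(1)$ and $x_2/w=O(1/t)$. Let
$u(t)$ be the maximum of $\max(-U,0)$ on $[0,t]$. The second equation gives
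$E\geq-Ct^2u(t)$, and then the first one gives $U\geq-Ct^2u(t)$. Hence $u=0$
for small $t$. It follows that $U$ and $E$ are positive for all $t>0$, and that
$U$ increases. Since $p_1>p_2$, we obtain $2(x_2-x_1)\geq U(1)>0$ for $t\geq1$.
Therefore
\[
\dot p_2-\dot p_1\geq2(x_2-x_1)(x_1+x_2-x_3)\geq U(1)\,x_1.
\]
As $p_2-p_1$ stays negative, $x_1/w=a/(bc)$ is integrable on $[1,\infty)$. This
is impossible, because $a/b$ increases and $c<b\leq Cf\leq Ct$.
\end{proof}

Together with Theorem \ref{Main}, and with \cite{Baz} for $n=1$, this gives our
second result.

\begin{Th}\label{Rigid}
Let $n\geq1$, and let $M$ be $\mathbb{H}^{n+1}$,
$\mathbb{HP}^{n+1}\setminus\{\mathrm{pt}\}$, or the total space of
$\mathcal{O}(-k)\to\mathbb{CP}^{2n+1}$ with $k\geq1$, with its standard action
of $Sp(n+1)$. Then $M$ carries a complete invariant triaxial Ricci-flat metric
if and only if $M=\mathcal{O}(-4)$. In all other cases, every complete
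$Sp(n+1)$-invariant Ricci-flat metric is invariant under $Sp(n+1)U(1)$.
\end{Th}

\begin{Rem}
For complete Ricci-flat metrics, the circle symmetry which is assumed in
\cite{Chi1} and \cite{Chi2} is therefore no restriction, except on
$\mathcal{O}(-4)$.
\end{Rem}

\end{document}
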